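\documentclass{article}

\usepackage{mathtools,amsthm,amsmath,amsfonts,amssymb,hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clD}{\mathcal{D}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clX}{\mathcal{X}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{ran}}
\newcommand{\Lip}{\operatorname{Lip}}
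\newcommand{\ind}{\operatorname{ind}_{res}}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\xis}{\xi^{(s)}}
\newcommand{\Es}{E^{(s)}}

\begin{document}
\title{Singular spectral shift function \\ beyond resolvent comparable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_0$ be a self-adjoint operator, let $V=V_+-V_-$ be a difference of bounded non-negative operators, and put $H_r=H_0+rV.$
The singular spectral shift measure of this path is
\[
 \xis(X)=\int_0^1\Tr\left(\Es_r(X)V\Es_r(X)\right)dr,
\]
where $\Es_r$ is the singular part of the spectral measure of $H_r.$
We prove that it has a density with values in $\mbZ\cup\{\pm\infty\}$ as soon as the contributions of $V_+$ and $V_-$ are not both infinite.
Neither relative compactness nor the Limiting Absorption Principle is assumed.
In particular, the singular spectral shift function (SSF) of Schr\"odinger operators with a bounded integrable perturbation is integer-valued in every dimension.
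An analogous theorem holds along Lipschitz paths.

We also show that for relatively compact perturbations the Limiting Absorption Principle alone implies that the singular SSF exists and equals the total resonance index, which answers questions of Azamov.
Finally, the case $\infty-\infty$ has to be excluded: even when the operator under the trace has rank one for every $r,$ the density can take any prescribed real value, or fail to exist.
\end{abstract}

\section{Introduction}
If $H_0$ is a self-adjoint operator and $V$ is a self-adjoint operator of trace class, then M.\,G.\,Krein's spectral shift function (SSF) \cite{Kr53} of the pair $H_0,$ $H_0+V$ is, by a theorem of M.\,Sh.\,Birman and M.\,Z.\,Solomyak \cite{BS75}, the density of the measure
\[
 X\mapsto\int_0^1\Tr\left(E_r(X)VE_r(X)\right)dr.
\]
Here $E_r$ is the spectral measure of $H_r=H_0+rV.$
Away from the essential spectrum the SSF counts the eigenvalues which pass through a given point, while on the absolutely continuous spectrum it is in general not an integer.
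N.\,Azamov \cite{Az11} discovered that integrality is restored if one keeps only the singular part $\Es_r$ of $E_r.$
That is, the measure
\begin{equation}\label{F: xis}
 \xis(X)=\int_0^1\Tr\left(\Es_r(X)V\Es_r(X)\right)dr
\end{equation}
is absolutely continuous, and its density $\xis(\lambda),$ the {\em singular SSF,} is an integer a.e.

Azamov and T.\,Daniels \cite[Theorem 1.1]{AD16} extended this to bounded $V$ for which the resolvents of $H_0$ and $H_0+|V|$ differ by a trace class operator.
Their theorem applies to Schr\"odinger operators with integrable perturbations in dimensions at most three.
The relatively trace class theory is developed further in \cite{AD19,Da18}.
In this theory the singular SSF is found by subtracting from the SSF its absolutely continuous counterpart, using the Limiting Absorption Principle and analyticity in $r.$
Without a trace class condition neither of these two functions need exist.
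It was nevertheless conjectured in \cite{Az11} (see the introduction to \cite{AD20}) that the Limiting Absorption Principle alone is enough for the singular SSF to exist.
A step in this direction was announced, with an unfinished proof, in \cite{Az21}, where integrality in this generality is recorded as an open question.

Our main result is that the singular SSF is an integer for no other reason than that it is defined.
Write $V=V_+-V_-$ with bounded $V_\pm\geq0,$ and consider the measures
\[
 \xis_\pm(X)=\int_0^1\Tr\left(\Es_r(X)V_\pm\Es_r(X)\right)dr\in[0,\infty].
\]
They always make sense, and we understand \eqref{F: xis} as $\xis_+-\xis_-$ whenever this is not $\infty-\infty.$
Changing the signs of $H_0$ and $V$ interchanges the two terms, so we may suppose that the second one is finite.

\begin{thm}\label{T: main}
Let $H_0$ be a self-adjoint operator, let $V_\pm\geq0$ be bounded, and let $H_r=H_0+r(V_+-V_-).$
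Let $X\subset\mbR$ be a Borel set with $\xis_-(X)<\infty.$
Then there is a Borel function $\xis\colon X\to\mbZ\cup\{+\infty\},$ with integrable negative part, such that
\[
 \xis_+(Z)-\xis_-(Z)=\int_Z\xis(\lambda)\,d\lambda\quad\text{for all Borel }Z\subset X.
\]
In particular, if $\xis_+(X)$ is also finite, then $\xis(\lambda)\in\mbZ$ for a.e. $\lambda\in X.$
\end{thm}

For $V\geq0$ the theorem has no hypothesis at all.
Under the premise of \cite[Theorem 1.1]{AD16} the operators $|V|^{1/2}(H_r-i)^{-1}$ are Hilbert-Schmidt, uniformly in $r\in[0,1],$ so that theorem is a special case.
We deduce Theorem \ref{T: main} from Theorem \ref{T: paths}, which allows Lipschitz paths and unbounded perturbations, and which shows that the whole of the shift at a point $\lambda$ occurs in finitely many integer jumps.

\medskip
The next theorem settles the questions from \cite{Az11,Az21}, in the setting of \cite{AD20}.
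Let $R_z(H)=(H-z)^{-1}$ and let $V=F^*JF,$ where $J$ is a bounded self-adjoint operator on an auxiliary Hilbert space $\clK.$
Suppose that
\begin{equation}\label{F: compactness}
 \parbox{0.84\textwidth}{either $F$ is bounded and $FR_z(H_0)F^*$ is compact for nonreal $z,$ or $H_0$ is semibounded and $F(|H_0|+1)^{-1/2}$ is compact.}
\end{equation}
In the second case $H_r=H_0+rV$ is a form sum, and \eqref{F: xis} is read as in Section \ref{S: measure}.
Put $T_z=FR_z(H_0)F^*,$ and let $\Lambda$ be the set of real $\lambda$ at which the norm limit $T_{\lambda+i0}$ exists.
The Limiting Absorption Principle says that $\Lambda$ has full measure.
A number $r\in\mbC$ is a {\em resonance point} of $z$ if $-1/r$ is an eigenvalue of $T_zJ;$ it is counted with the algebraic multiplicity of that eigenvalue.
For $\lambda\in\Lambda$ and small $y>0,$ a real resonance point $r_\lambda$ of $\lambda+i0$ splits into nonreal resonance points of $\lambda+iy.$
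If $N_\pm$ of them lie in $\mbC_\pm,$ then the {\em resonance index} \cite{Az16} is $\ind(\lambda;H_{r_\lambda},V)=N_+-N_-.$

\begin{thm}\label{T: LAP}
Assume \eqref{F: compactness}.
Up to a null set, $\Lambda$ is a countable union of compact sets $K$ such that $F\Es_r(K)$ is Hilbert-Schmidt for all real $r,$ with locally bounded Hilbert-Schmidt norm.
On each of these sets the singular spectral shift measure is absolutely continuous, and its density is the total resonance index:
\begin{equation}\label{F: res ind}
 \xis(\lambda)=\sum_{r_\lambda\in[0,1]}\ind(\lambda;H_{r_\lambda},V)\quad\text{for a.e. }\lambda\in\Lambda.
\end{equation}
\end{thm}

The first assertion is the one announced in \cite{Az21}.
By \cite[Theorem 1.1]{AD20}, the right hand side of \eqref{F: res ind} is also the negative of the singular $\mu$-invariant.

\begin{cor}\label{C: Schrodinger}
Let $\nu\geq1$ be arbitrary, let $V_0$ and $V$ be bounded measurable real functions on $\mbR^\nu,$ and let $H_0=-\Delta+V_0.$
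If the negative part of $V$ is integrable, then the singular SSF exists and takes values in $\mbZ\cup\{+\infty\}.$
If $V$ is integrable, then the singular SSF is locally integrable, integer-valued, and equal a.e. to the total resonance index.
\end{cor}

It is natural to ask whether Theorem \ref{T: main} survives in the case $\infty-\infty,$ provided that the trace in \eqref{F: xis} exists thanks to cancellation.
Both of its conclusions then fail.

\begin{thm}\label{T: counterexample}
For every real $\theta$ there are bounded self-adjoint operators $H_0$ and $V$ such that $\Es_r(\mbR)V\Es_r(\mbR)$ has rank at most one for all $r\in[0,1],$ and such that the measure \eqref{F: xis} has a density equal to $\theta$ on a set of positive measure.
There is also such a pair for which \eqref{F: xis} is a nonzero singular measure.
\end{thm}

In contrast, if $\int_0^1\|V\Es_r(X)\|_1\,dr<\infty,$ then Theorem \ref{T: main} applies, with $V_\pm$ the positive and negative parts of $V.$
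One intermediate case is not decided here: that in which $H_0$ is unbounded and the trace class condition is placed only on the products $\Es_r(X)VE_r(X)$ with bounded $X.$

\medskip
The proof of Theorem \ref{T: main} makes no use of the SSF or of scattering theory.
We express the inner product of two vectors, taken from the singular subspaces of $H_r$ and $H_s,$ as a Cauchy integral in the spectral variables.
The $L_2$-bound for the Hilbert transform is then applied twice, once in the coupling constant and once in the spectral variable.
This gives two opposite inequalities with the same constant, and the resulting equality is the source of integrality.

Some of the ingredients have precedents.
Commutators in the coupling constant were used for spectral averaging of positive perturbations by J.\,Howland \cite{Ho87}, and by M.\,Krishna and P.\,Stollmann \cite{KS}.
For $V\geq0$ the absolute continuity in Theorem \ref{T: main} is known, from these works or from the disintegration theorem of C.\,Liaw, E.\,Saksman and S.\,Treil \cite{LST}.
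The Cauchy integral which connects the spectral representations of two perturbations is studied, for rank one, in \cite{LT09}.
The almost commuting projections of Lemma \ref{L: null sets} are a standard feature of singular spectrum, cf. \cite{CP76,Vo79}.
The contour in the proof of \eqref{F: res ind} is that of \cite{Az16,AD16}; what we add there is a compactness argument in place of the trace class hypothesis.

\section{Singular spectral shift measure}\label{S: measure}
All Hilbert spaces are complex and separable, and inner products are linear in the second argument.
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms, and $|Z|$ for Lebesgue measure.

By a {\em Lipschitz path} we mean a family of self-adjoint operators $H_r,$ $r\in[0,1],$ on $\clH,$ given together with a linear map $F$ into $\clK,$ defined on every $\dom H_r,$ and with a norm-Lipschitz family $J_r$ of bounded self-adjoint operators on $\clK.$
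We require that $R_i(H_r)$ and $FR_i(H_r)$ be bounded operators which depend on $r$ weakly measurably, and that
\begin{equation}\label{F: path}
 \scal{H_rf,g}-\scal{f,H_sg}=\scal{Ff,(J_r-J_s)Fg},\quad f\in\dom H_r,\ g\in\dom H_s.
\end{equation}
The basic examples are operator sums and form sums $H_0+F^*J_rF.$
After rescaling $F$ and $J_r$ we may assume that $\Lip J\leq1,$ and we extend $J_r$ to $\mbR$ by constants.
The derivative $\dot J_r$ exists in the weak operator topology for a.e. $r,$ and $\|\dot J_r\|\leq1.$
The projections $\Es_r(X)$ are weakly measurable in $r,$ because the absolutely continuous part of a spectral measure is recovered from boundary values of the resolvent.

Fix a bounded Borel set $X,$ put $F_r=F\Es_r(X),$ and assume that
\begin{equation}\label{F: HS}
 \int_0^1\|F_r\|_2^2\,dr<\infty.
\end{equation}
For Borel $Z\subset X$ define
\[
 \Phi^{(s)}_r(Z)=\Tr\left(\dot J_rF_rE_r(Z)F_r^*\right),\qquad \xis(Z)=\int_0^1\Phi^{(s)}_r(Z)\,dr.
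\]
When $F$ is bounded and $J_r=rJ,$ this is \eqref{F: xis} with $V=F^*JF.$
Let $\Omega=[0,1]\times X.$
Its points will be written $p=(r,\lambda)$ and $p'=(s,\lambda'),$ and the sections of a set $\clE\subset\Omega$ will be written $\clE_r\subset X$ and $\clE^\lambda\subset[0,1].$

\begin{thm}\label{T: paths}
For a Lipschitz path satisfying \eqref{F: HS} there is a Borel function $n\colon\Omega\to\mbZ$ such that $\int_X\sum_r|n(r,\lambda)|\,d\lambda<\infty$ and, for every Borel $\clE\subset\Omega,$
\[
 \int_0^1\Phi^{(s)}_r(\clE_r)\,dr=\int_X\sum_{r\in\clE^\lambda}n(r,\lambda)\,d\lambda.
\]
In particular, $\xis$ is absolutely continuous on $X$ and its density is integer-valued.
\end{thm}

Put $\mu_r(Z)=\Tr(F_rE_r(Z)F_r^*),$ and let $m$ be the finite measure $\mu_r(d\lambda)\,dr$ on $\Omega.$
The Radon-Nikodym theorem, applied to matrix elements, gives a Borel function $M$ on $\Omega,$ whose values are non-negative operators on $\clK$ of trace one, such that for a.e. $r$ and all Borel $Z\subset X$
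\begin{equation}\label{F: M}
 F_rE_r(Z)F_r^*=\int_ZM(r,\lambda)\,\mu_r(d\lambda).
\end{equation}
We discard the exceptional values of $r.$
Thus
\begin{equation}\label{F: Phi via M}
 \int_0^1\Phi^{(s)}_r(\clE_r)\,dr=\int_\clE\Tr(\dot J_rM)\,dm.
\end{equation}
Let $N\subset X$ be a Lebesgue null Borel set which carries the singular part of the $\lambda$-marginal of $m.$
Over $X\setminus N$ we disintegrate $m$ as $m_\lambda(dr)\,d\lambda,$ with finite measures $m_\lambda$ on $[0,1],$ and we put
\[
 \omega(r,\lambda)=m_\lambda(\{r\}).
\]
This is a Borel function, being the limit of the $m_\lambda$-masses of the dyadic intervals which contain $r.$
The following proposition is proved in the next section.

\begin{prop}\label{P: key}
Let $u\in\clK.$ Then for $m$-a.e. $(r,\lambda)\in\Omega,$
\begin{align}
 \langle Mu,\dot J_rMu\rangle&=0&&\text{if }\lambda\in N,\label{F: key s}\\
 \omega\,\big|\langle Mu,\dot J_rMu\rangle\big|&=\scal{u,Mu}&&\text{if }\lambda\notin N.\label{F: key a}
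\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T: paths}]
Using a countable dense set of vectors, we find a Borel set $\Omega_0$ of full $m$-measure on which \eqref{F: key s} and \eqref{F: key a} hold for all $u.$
Let $(r,\lambda)\in\Omega_0$ and $S=M^{1/2}\dot J_rM^{1/2}.$
If $\lambda\in N,$ then $S=0,$ so such points do not contribute to \eqref{F: Phi via M}.

If $\lambda\notin N,$ then $\omega>0$ because $M\neq0,$ and $\omega|\scal{x,Sx}|=\|x\|^2$ for every $x$ in the closure of $\rng M^{1/2}.$
The unit sphere of this complex Hilbert space is connected, so the sign of $\scal{x,Sx}$ is constant on it.
Therefore $\pm\omega S$ is the orthogonal projection onto this space.
Since $S$ is of trace class, the space has finite dimension, and
\[
 n(r,\lambda):=\omega\Tr(\dot J_rM)=\pm\operatorname{rank}M.
\]
Put $n=0$ at all other points.
For a.e. $\lambda$ the measure $m_\lambda$ is carried by $\Omega_0^\lambda,$ where $\omega>0,$ so it is the sum of its atoms.
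Hence
\[
 \int_{\clE^\lambda}\Tr(\dot J_rM)\,m_\lambda(dr)=\sum_{r\in\clE^\lambda}n(r,\lambda),\qquad \sum_r|n(r,\lambda)|\leq m_\lambda([0,1]).
\]
It remains to integrate in $\lambda$ and use \eqref{F: Phi via M}.
\end{proof}

\section{Singular spectrum and the Hilbert transform}\label{S: key}
Fix $u\in\clK$ with $\|u\|\leq1,$ and put
\[
 \phi(p)=M(p)u,\qquad b(p,p')=\scal{\phi(p),(J_r-J_s)\phi(p')}.
\]
Then $\|\phi\|\leq1$ and $|b|\leq|r-s|.$
For $y>0$ let
\[
 \sfP_y(x)=\frac1\pi\frac{y}{x^2+y^2},\qquad \sfQ_y(x)=\frac{x}{x^2+y^2}.
\]
By Plancherel's theorem, convolution with $\sfQ_y$ has norm $\pi$ on the $L_2$-space of functions on $\mbR$ with values in any Hilbert space.

\subsection{Overlap of singular subspaces}
Given a Borel set $\clE\subset\Omega,$ let $f_r=E_r(\clE_r)F_r^*u.$
This vector lies in $\dom H_r$ and in the singular subspace of $H_r.$
Let $\sigma_\clE$ be the $\lambda$-marginal of the restriction of $m$ to $\clE.$
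We are going to compare the two quantities
\[
 a(\clE)=\int_0^1\|f_r\|^2\,dr=\int_\clE\scal{u,Mu}dm,\qquad \ell(\clE)=\int_\mbR\Big(\frac{d\sigma_\clE}{d\lambda}\Big)^2d\lambda,
\]
where $\ell(\clE)=\infty$ if $\sigma_\clE$ is not absolutely continuous.
Define
\[
 w(r,s;t)=\scal{e^{-itH_r}f_r,e^{-itH_s}f_s},\qquad w^\pm_y(r,s)=y\int_0^\infty e^{-yt}w(r,s;\pm t)\,dt.
\]

\begin{lemma}\label{L: overlap}
For every $y>0,$
\begin{align}
 w^+_y(r,s)-w^-_y(r,s)&=2\pi i\int_{\clE_r}\int_{\clE_s}\sfP_y(\lambda-\lambda')\,b\,d\mu_s\,d\mu_r,\label{F: difference}\\
 \scal{f_r,f_s}-\tfrac12\left(w^+_y(r,s)+w^-_y(r,s)\right)&=\int_{\clE_r}\int_{\clE_s}\sfQ_y(\lambda-\lambda')\,b\,d\mu_s\,d\mu_r.\label{F: sum}
\end{align}
If $\sigma_\clE$ is absolutely continuous, then for each $s$ and a.e. $r$ we have $w_y^\pm(r,s)\to0$ as $y\to0^+.$
\end{lemma}
\begin{proof}
By \eqref{F: M}, $Fe^{-itH_r}f_r=\int_{\clE_r}e^{-it\lambda}\phi\,d\mu_r.$
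So \eqref{F: path} gives
\[
 \partial_tw(r,s;t)=i\int_{\clE_r}\int_{\clE_s}e^{it(\lambda-\lambda')}\,b\,d\mu_s\,d\mu_r.
\]
Integrating by parts in the definition of $w_y^\pm,$ we get
\[
 \scal{f_r,f_s}-w^\pm_y(r,s)=\int_{\clE_r}\int_{\clE_s}\frac{b}{\lambda-\lambda'\pm iy}\,d\mu_s\,d\mu_r,
\]
from which \eqref{F: difference} and \eqref{F: sum} follow.

Now fix $s.$
Since $f_s$ is in the singular subspace, $f_s=E_s(Z)f_s$ for some null set $Z.$
If $\sigma_\clE$ is absolutely continuous, then $\int_0^1\|E_r(Z)f_r\|^2dr\leq\sigma_\clE(Z)=0,$ so $E_r(Z)f_r=0$ for a.e. $r.$
Take such an $r.$
We have $w_y^\pm(r,s)=\langle f_r,Y_y^\pm f_s\rangle$ with the contractions
\[
 Y^\pm_y=y\int_0^\infty e^{-yt}e^{\pm itH_r}e^{\mp itH_s}\,dt.
\]
Any weak limit point $Y$ of these as $y\to0^+$ satisfies $e^{itH_r}Y=Ye^{itH_s}$ for all $t,$ and hence $E_r(Z)Y=YE_s(Z).$
Therefore $\scal{f_r,Yf_s}=\scal{E_r(Z)f_r,Yf_s}=0.$
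\end{proof}

\subsection{Two opposite inequalities}
Let $\eps>0.$
A Borel set in $\Omega$ will be called an {\em $\eps$-cell with slope} $q\in\mbR$ if there is a vector $\phi_0,$ $\|\phi_0\|\leq1,$ with the following property.
For all points $p,p'$ of the set, $\dot J_r$ exists and the function $j(r)=\scal{\phi_0,J_r\phi_0}-qr$ satisfies
\[
 \|\phi(p)-\phi_0\|\leq\eps,\qquad |j'(r)|\leq\eps,\qquad |j(r)-j(s)|\leq\eps|r-s|.
\]
Countably many $\eps$-cells cover $\Omega$ up to an $m$-null set.
Indeed, let $\phi_0$ run through a countable dense subset of the unit ball, $q$ through the rationals, and $I$ through the open subintervals of $[0,1]$ with rational endpoints.
For each choice take the set of those $p$ for which $r\in I,$ $\dot J_r$ exists, $\|\phi(p)-\phi_0\|\leq\eps,$ and $|j(r)-j(s)|\leq\eps|r-s|$ for all $s\in I.$

On a cell we have
\begin{multline}\label{F: b split}
 b(p,p')=q(r-s)+\big(j(r)-j(s)\big)\\+\scal{\phi(p)-\phi_0,(J_r-J_s)\phi(p')}+\scal{\phi_0,(J_r-J_s)(\phi(p')-\phi_0)}.
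\end{multline}
From this and from the corresponding identity for $\dot J_r,$
\begin{equation}\label{F: 3 eps}
 |b(p,p')-q(r-s)|\leq3\eps|r-s|,\qquad \big|\langle\phi(p),\dot J_r\phi(p)\rangle-q\big|\leq3\eps.
\end{equation}

\begin{lemma}\label{L: first}
If $\clE$ is a Borel subset of an $\eps$-cell with slope $q$ and $|q|>3\eps,$ then $(|q|-3\eps)\,\ell(\clE)\leq a(\clE).$
\end{lemma}
\begin{proof}
For each $t$ the function $r\mapsto e^{-itH_r}f_r$ has squared $L_2$-norm $a(\clE).$
Hence, for $\eta>0,$
\[
 \left|\int_0^1\!\!\int_0^1\sfQ_\eta(r-s)\,w(r,s;t)\,dr\,ds\right|\leq\pi a(\clE),
\]
and the same holds for the averages $w^\pm_y.$
We apply this to \eqref{F: difference} and let $\eta\to0^+.$
Dominated convergence is available since $|b|\leq|r-s|,$ and the set $r=s$ is null for $m\times m.$
The result is
\[
 \left|\iint_{\clE\times\clE}\frac{b(p,p')}{r-s}\,\sfP_y(\lambda-\lambda')\,dm\,dm\right|\leq a(\clE).
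\]
By \eqref{F: 3 eps}, the left hand side is at least $|q|-3\eps$ times
\[
 \iint\sfP_y(\lambda-\lambda')\,d\sigma_\clE\,d\sigma_\clE=\frac1{2\pi}\int_\mbR e^{-y|t|}\left|\int e^{-it\lambda}\,d\sigma_\clE\right|^2dt.
\]
As $y\to0^+$ this increases to $\ell(\clE),$ whether or not $\ell(\clE)$ is finite.
\end{proof}

\begin{lemma}\label{L: second}
If $\clE$ is a Borel subset of an $\eps$-cell with slope $q$ and $\ell(\clE)<\infty,$ then $a(\clE)\leq(|q|+7\eps)\,\ell(\clE).$
\end{lemma}
\begin{proof}
For $L,y>0$ and a bounded Borel function $g$ on $\clE\times\clE,$ put
\[
 k_L(x)=\tfrac L2e^{-L|x|},\qquad I(g)=\iint_{\clE\times\clE}k_L(r-s)\,\sfQ_y(\lambda-\lambda')\,g(p,p')\,dm\,dm.
\]
The kernels $k_L$ form an approximate identity, and $|w_y^\pm(r,s)|\leq\|f_r\|\|f_s\|.$
So Lemma \ref{L: overlap} and dominated convergence give
\[
 a(\clE)=\lim_{L\to\infty}\int_0^1\!\!\int_0^1k_L(r-s)\scal{f_r,f_s}dr\,ds=\lim_{L\to\infty}\lim_{y\to0^+}I(b).
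\]
We estimate the four terms of \eqref{F: b split}, uniformly in $L$ and $y.$

Since $\sigma_\clE$ is absolutely continuous, its density is $m_\lambda(\clE^\lambda).$
For a bounded scalar or vector function $\alpha$ on $\clE,$ let $\alpha^\flat(\lambda)=\int_{\clE^\lambda}\alpha\,dm_\lambda.$
Then
\begin{equation}\label{F: Hilbert in lambda}
 \left|\iint_{\clE\times\clE}\sfQ_y(\lambda-\lambda')\scal{\alpha(p),\beta(p')}dm\,dm\right|\leq\pi\|\alpha^\flat\|_{L_2}\|\beta^\flat\|_{L_2}.
\end{equation}
The function $\chi(\tau)=L^2/(L^2+\tau^2)$ satisfies
\[
 xk_L(x)=\frac i{2\pi}\int_\mbR\chi'(\tau)e^{i\tau x}\,d\tau,\qquad\int_\mbR|\chi'(\tau)|\,d\tau=2.
\]
Applying \eqref{F: Hilbert in lambda} with $\alpha=\beta=e^{-i\tau r}$ and integrating in $\tau,$ we find
\begin{equation}\label{F: main term}
 |I(r-s)|\leq\ell(\clE).
\end{equation}

Each of the other three terms has the form $g=\scal{\alpha(p),(Y_r-Y_s)\beta(p')},$ where $Y$ is a Lipschitz function on $\mbR$ with self-adjoint values and
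\[
 \sup\|\alpha\|\cdot\Lip Y\cdot\sup\|\beta\|\leq\eps.
\]
For the term with $j$ we take $\alpha=\beta=1,$ and we extend $j$ from the projection of the cell to an $\eps$-Lipschitz function on $\mbR.$
Let $h(x)=e^{-Lx}$ for $x>0$ and $h(x)=0$ otherwise, and let $h_1(x)=xh(x).$
We have
\[
 k_L(r-s)=L^2\int_\mbR h(r-c)h(s-c)\,dc,\qquad Y_r-Y_s=(Y_r-Y_c)-(Y_s-Y_c),
\]
and $\|h(r-c)(Y_r-Y_c)\|\leq h_1(r-c)\Lip Y.$
By Minkowski's inequality,
\[
 \int_\mbR\int_\mbR\left(\int_{\clE^\lambda}h(r-c)\,m_\lambda(dr)\right)^2dc\,d\lambda\leq\|h\|_{L_2}^2\,\ell(\clE),
\]
and likewise for $h_1.$
We apply \eqref{F: Hilbert in lambda} for fixed $c$ to each of the two resulting terms, and then the Cauchy-Schwarz inequality in $c.$
Since $\|h\|_{L_2}^2=(2L)^{-1}$ and $\|h_1\|_{L_2}^2=(4L^3)^{-1},$ this gives
\[
 |I(g)|\leq2\pi L^2\|h\|_{L_2}\|h_1\|_{L_2}\,\eps\,\ell(\clE)=\frac{\pi}{\sqrt2}\,\eps\,\ell(\clE).
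\]
Together with \eqref{F: main term} and $3\pi/\sqrt2<7,$ this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: key}]
Put $\kappa(p)=\langle\phi(p),\dot J_r\phi(p)\rangle.$
If an $\eps$-cell has slope $|q|>3\eps,$ then by Lemma \ref{L: first} its marginal is absolutely continuous, so its part over $N$ is $m$-null.
On the other cells $|\kappa|\leq6\eps$ by \eqref{F: 3 eps}.
As $\eps$ is arbitrary, \eqref{F: key s} follows.

Next let $\clE$ be a Borel subset of an $\eps$-cell with slope $q,$ lying over a set of points $\lambda\notin N$ on which $m_\lambda([0,1])$ is bounded.
Then $\ell(\clE)<\infty.$
Cut $[0,1]$ into $2^k$ dyadic intervals, and let $\clE_1,\clE_2,\ldots$ be the corresponding parts of $\clE.$
Lemmas \ref{L: first} and \ref{L: second} give $\big|a(\clE_i)-|q|\ell(\clE_i)\big|\leq7\eps\,\ell(\clE_i).$
We have $\sum_ia(\clE_i)=a(\clE),$ whereas by dominated convergence, as $k\to\infty,$
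\[
 \sum_i\ell(\clE_i)=\int\sum_im_\lambda(\clE_i^\lambda)^2\,d\lambda\ \longrightarrow\ \int\sum_{r\in\clE^\lambda}\omega(r,\lambda)^2\,d\lambda=\int_\clE\omega\,dm.
\]
Therefore
\[
 \left|\int_\clE\big(\scal{u,Mu}-|q|\omega\big)\,dm\right|\leq7\eps\int_\clE\omega\,dm.
\]
This holds for all such $\clE,$ so the corresponding inequality between the integrands holds a.e. on the part of the cell over $X\setminus N.$
With \eqref{F: 3 eps} it gives $\big|\scal{u,Mu}-\omega|\kappa|\big|\leq10\eps\omega.$
Letting $\eps\to0$ along a sequence, we obtain \eqref{F: key a}.
\end{proof}

\section{Singular SSF for bounded perturbations}\label{S: bounded}
In this section $H_r=H_0+rV$ with $V=V_+-V_-$ as in Theorem \ref{T: main}.
This is a Lipschitz path, with
\[
 \clK=\clH\oplus\clH,\qquad Ff=(V_+^{1/2}f,V_-^{1/2}f),\qquad J_r=r\oplus(-r).
\]
Condition \eqref{F: HS} says that $\xis_+(X)$ and $\xis_-(X)$ are both finite, and then the measure in Theorem \ref{T: paths} is $\xis_+-\xis_-.$
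To pass to a one-sided condition, we must show that $\xis_+$ cannot be infinite on a null set on which $\xis_-$ is finite.

\begin{lemma}\label{L: null sets}
If $Z$ is a bounded Borel set with $|Z|=0,$ then $\xis_+(Z)\leq\xis_-(Z).$
\end{lemma}
\begin{proof}
Let $\clX$ be the space of those $f\in L_2([0,1];\clH)$ for which $f_r=E_r(Z)f_r$ a.e.
The formula $(\clA f)_r=H_rf_r$ defines a bounded self-adjoint operator on $\clX,$ whose spectral measure $E_\clA$ is carried by $Z.$
Let $G_\pm f=\int_0^1V_\pm^{1/2}f_r\,dr.$
Then $(G_\pm^*v)_r=E_r(Z)V_\pm^{1/2}v,$ so that $\Tr(G_\pm^*G_\pm)=\xis_\pm(Z).$
Let $Y$ be the compression to $\clX$ of the Hilbert transform, that is, of the strong limit of convolution with $\sfQ_\eta$ as $\eta\to0^+.$
Then $\|Y\|\leq\pi,$ and by \eqref{F: path}
\[
 [\clA,Y]=G_+^*G_+-G_-^*G_-.
\]

Let $x_1,\ldots,x_k\in\clX$ be orthonormal and let $\delta>0.$
Partition $Z$ into Borel sets $Z_i$ contained in intervals $I_i$ with $\sum_i|I_i|<\delta.$
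Let $\Pi_i$ be the projection onto the span of $E_\clA(Z_i)x_1,\ldots,E_\clA(Z_i)x_k.$
These projections are mutually orthogonal, and $\|[\Pi_i,\clA]\|_1\leq2k|I_i|.$
Since $\Tr(\Pi_i[\clA,Y])=\Tr([\Pi_i,\clA]Y),$ we get
\[
 \sum_i\Tr(\Pi_iG_+^*G_+)\leq\sum_i\Tr(\Pi_iG_-^*G_-)+2\pi k\delta\leq\xis_-(Z)+2\pi k\delta.
\]
The range of $\sum_i\Pi_i$ contains $x_1,\ldots,x_k,$ so the left hand side is at least $\sum_l\|G_+x_l\|^2.$
Let $\delta\to0,$ and take the supremum over all finite orthonormal systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Wherever $\xis_+-\xis_-$ has a density, the integral of the negative part of that density is bounded by $\xis_-.$
So the conclusion passes to countable disjoint unions of subsets of $X,$ and we may assume that $X$ is bounded.

Among the countable unions of Borel subsets of $X$ of finite $\xis_+$-measure, choose one, $X_0,$ of maximal Lebesgue measure.
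By Theorem \ref{T: paths}, $\xis_+-\xis_-$ has an integer-valued density on $X_0.$
Put $\xis(\lambda)=+\infty$ on $X\setminus X_0,$ and let $Z\subset X\setminus X_0$ be a Borel set.
If $|Z|>0,$ then $\xis_+(Z)=\infty$ by maximality.
If $|Z|=0,$ then $\xis_+(Z)<\infty$ by Lemma \ref{L: null sets}, and Theorem \ref{T: paths} gives $\xis_+(Z)-\xis_-(Z)=0.$
In both cases the required formula holds.
\end{proof}

\section{Singular SSF and total resonance index}\label{S: res ind}
We now assume \eqref{F: compactness} and write $T_z(H_r)=FR_z(H_r)F^*.$
For real $r$ and $z=\lambda+iy,$ $y>0,$ the resolvent identities give
\begin{gather}
 (1+rT_zJ)FR_z(H_r)=FR_z(H_0),\qquad \Im T_z(H_r)=yFR_z(H_r)\big(FR_z(H_r)\big)^*,\label{F: FR}\\
 T_z(H_r)=(1+rT_zJ)^{-1}T_z=T_z(1+rJT_z)^{-1}.\label{F: T}
\end{gather}
In particular $H_r$ is a Lipschitz path with $J_r=rJ,$ and $FR_i(H_r)$ is norm continuous in $r.$
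We use \eqref{F: T} to define $T_z(H_r)$ for complex $r$ and for $z=\lambda\pm i0,$ $\lambda\in\Lambda.$

By Egorov's theorem, $\Lambda$ is up to a null set a countable union of compact sets $K$ on which $T_{\lambda+iy}\to T_{\lambda+i0}$ uniformly.
Fix one of them.
The operators $T_{\lambda+iy},$ $\lambda\in K,$ $0\leq y\leq1,$ form a norm compact set of compact operators.
Fix an orthonormal basis of $\clK,$ and let $Q_k$ be the projection onto the span of its first $k$ vectors.
Then there are numbers $c$ and $\delta_k\to0$ such that, for all $T$ in this set,
\begin{equation}\label{F: tight}
 \|T\|\leq c,\qquad\|(1-Q_k)T\|\leq\delta_k,\qquad\|T(1-Q_k)\|\leq\delta_k.
\end{equation}
Let $Q$ denote one of the $Q_k$ for which $\delta_k\|J\|\leq1/2.$

\begin{lemma}\label{L: HS}
For $r\in[0,1]$ we have $\|F\Es_r(K)\|_2\leq2\|QFE_r(K)\|_2.$
\end{lemma}
\begin{proof}
Let $Z\subset K$ be a nonempty Borel set contained in an interval of length $y\in(0,1].$
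Take $\lambda\in Z,$ and put $z=\lambda+iy$ and $B=FE_r(Z).$
By \eqref{F: FR},
\[
 \|(1+rT_zJ)B\|=\|FR_z(H_0)(H_r-z)E_r(Z)\|\leq\sqrt{c/y}\cdot\sqrt2\,y=\sqrt{2cy}.
\]
Moreover,
\[
 \big(1+r(1-Q)T_zJ\big)B=QB+(1-Q)(1+rT_zJ)B,
\]
and the first factor on the left has an inverse of norm at most $2.$
Hence, for every $l,$
\[
 \|Q_lFE_r(Z)\|_2\leq2\|QFE_r(Z)\|_2+2\sqrt{2cly}.
\]
Now $\Es_r(K)=E_r(K')$ for some null set $K'\subset K.$
Partition $K'$ into sets $Z$ as above, using intervals of total length less than $\delta.$
The squares of the Hilbert-Schmidt norms are additive in $Z,$ so Minkowski's inequality gives
\[
 \|Q_lF\Es_r(K)\|_2\leq2\|QFE_r(K)\|_2+2\sqrt{2cl\delta}.
\]
Let $\delta\to0$ and then $l\to\infty.$
\end{proof}

\begin{lemma}\label{L: endpoint}
For a.e. $\lambda\in K,$ the number $r=1$ is not a resonance point of $\lambda+i0.$
\end{lemma}
\begin{proof}
Write $T=T_{\lambda+iy}$ and $S=T_{\lambda+iy}(H_1),$ so that $S+TJS=T=S+SJT.$
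These equalities and \eqref{F: tight} give
\[
 \|S\|\leq\|QS\|+c+\tfrac12\|S\|,\qquad\|QS\|\leq\|QSQ\|+c+\tfrac12\|QS\|.
\]
The entries of the finite matrix $QSQ$ have finite limits as $y\to0^+$ for a.e. $\lambda.$
For such $\lambda$ the norm of $S$ stays bounded.
Since $(1-SJ)(1+TJ)=1,$ the operator $1+T_{\lambda+i0}J$ is then injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: LAP}]
Lemma \ref{L: HS}, applied to real multiples of $J,$ proves the first assertion.
So Theorem \ref{T: paths} applies with $X=K,$ and $\xis$ is absolutely continuous on $K.$
In the notation of Section \ref{S: measure}, its density is
\[
 \xis(\lambda)=\Tr(JD(\lambda)),\qquad D(\lambda)=\int M(r,\lambda)\,m_\lambda(dr).
\]
For $\lambda\in K$ and $y\geq0,$ consider the meromorphic function of $r$
\[
 \Theta_y(r)=\frac1{2\pi i}\big(T_{\lambda+iy}(H_r)-T_{\lambda-iy}(H_r)\big),
\]
and for $y>0$ put $B_y=\int_0^1\Theta_y(r)\,dr.$
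For real $r$ and $y>0,$ the function $\scal{u,\Theta_y(r)u}$ is the Poisson integral of the measure $Z\mapsto\|(FE_r(Z))^*u\|^2.$
Split this measure into its singular and absolutely continuous parts, and integrate in $r.$
The theorems of Fatou and Tonelli then give, for each $u$ and a.e. $\lambda\in K,$
\begin{equation}\label{F: weak limit}
 \lim_{y\to0^+}\scal{u,B_yu}=\scal{u,D(\lambda)u}+\int_0^1\scal{u,\Theta_0(r)u}dr<\infty.
\end{equation}
Fix a $\lambda$ at which the conclusion of Lemma \ref{L: endpoint} holds, and at which \eqref{F: weak limit} holds for all finite combinations $u$ of basis vectors with coefficients in $\mathbb Q+i\mathbb Q.$
For these $u$ the meromorphic function $\scal{u,\Theta_0(r)u}$ is non-negative and integrable on $[0,1].$
Hence $\Theta_0$ has no poles on $[0,1].$

We claim that $B_y$ converges in norm.
By \eqref{F: FR}, with $z=\lambda+iy,$
\[
 \big\|(\Im T_z(H_r))^{1/2}(1+rJT_z^*)v\big\|=\big\|(\Im T_z)^{1/2}v\big\|,\qquad v\in\clK.
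\]
The triangle inequality in $L_2(dr)$ gives $\|B_y^{1/2}v\|\leq\|(\Im T_z)^{1/2}v\|+\|B_y^{1/2}JT_z^*v\|.$
So by \eqref{F: tight}, for $0<y\leq1,$
\[
 \|B_y^{1/2}(1-Q_k)\|\leq\delta_k^{1/2}+\delta_k\|J\|\,\|B_y^{1/2}\|.
\]
Each $Q_kB_yQ_k$ converges, by \eqref{F: weak limit}.
Taking $Q_k=Q,$ we see first that $\|B_y\|$ is bounded, and then that $\|B_y-Q_kB_yQ_k\|\to0$ as $k\to\infty,$ uniformly in $y.$
Thus $B_y\to D(\lambda)+\int_0^1\Theta_0(r)\,dr$ in norm.

The resonance points of $\lambda+i0$ in $[0,1]$ are finite in number and lie in $(0,1).$
Surround them by small disjoint closed discs which contain no other resonance point of $\lambda+i0$ or of $\lambda-i0.$
Let $\gamma$ be the path which runs from $0$ to $1$ along the real axis, except that it passes each disc along its upper semicircle.
Then $\int_\gamma\Theta_y\,dr\to\int_\gamma\Theta_0\,dr=\int_0^1\Theta_0\,dr$ in norm.
Therefore
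\[
 C_y:=B_y-\int_\gamma\Theta_y(r)\,dr\ \longrightarrow\ D(\lambda)\quad\text{in norm.}
\]
The operator $C_y$ is the sum of the residues of $T_{\lambda+iy}(H_r)$ in the upper half-discs, minus the corresponding sum for $T_{\lambda-iy}(H_r).$
The residue of $T_z(H_r)$ at a resonance point $r_z$ takes values in the root subspace of $T_zJ$ for the eigenvalue $-1/r_z.$
Multiplied on the right by $J,$ it becomes the Riesz projection onto that subspace.
The resonance points of $\bar z$ are the complex conjugates of those of $z,$ with the same multiplicities.
So for small $y$ the rank of $C_y$ is bounded, and
\[
 \Tr(C_yJ)=\sum_{r_\lambda\in[0,1]}\ind(\lambda;H_{r_\lambda},V).
\]
Norm convergence of operators of bounded rank implies convergence in the trace norm.
This proves \eqref{F: res ind}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: Schrodinger}]
By the Trotter formula, the integral kernel of $e^{-H_r},$ $r\in[0,1],$ is bounded by a fixed multiple of the free heat kernel.
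Hence $\|W^{1/2}e^{-H_r}\|_2^2\leq C\int W\,dx$ for any bounded integrable function $W\geq0.$
It follows that $W^{1/2}E_r(X)$ is Hilbert-Schmidt for bounded $X,$ uniformly in $r\in[0,1].$
Taking $W=V_\pm$ and applying Theorem \ref{T: main}, we obtain all the assertions but the last.

Let $V$ be integrable, and take $F=|V|^{1/2}$ and $J=\operatorname{sign}V.$
For a bounded open interval $I$ put $G=FE_0(I).$
Then
\[
 T_z=GR_z(H_0)G^*+FR_z(H_0)E_0(\mbR\setminus I)F^*.
\]
The last term tends to zero in norm as $I$ exhausts $\mbR,$ so $T_z$ is compact.
This term is also holomorphic across $I.$
Since $G$ is Hilbert-Schmidt, the first term has norm limits a.e. on the real axis by the Birman-Entina theorem (\cite{BE}, \cite[Theorem 6.1.9]{Ya}).
So $\Lambda$ has full measure, and Theorem \ref{T: LAP} applies.
\end{proof}

\section{Singular SSF without absolute convergence}\label{S: counterexample}
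Theorem \ref{T: counterexample} will follow from the next proposition.
It says that the compression of $V$ to the singular subspace can be altered without changing the singular parts of the operators $H_r.$

\begin{prop}\label{P: dilation}
Let $A$ and $B$ be bounded self-adjoint operators on a Hilbert space $\frh$ such that $A_r=A+rB$ has purely singular continuous spectrum for all $r\in[0,1].$
Let $C=\kappa\scal{e,\cdot\,}e,$ where $e\in\frh$ and $\kappa\in\mbR.$
Then there are bounded self-adjoint operators $H_0$ and $V$ on a Hilbert space $\clH,$ and isometries $\psi_r$ from $\frh$ onto the singular subspaces of $H_r=H_0+rV,$ such that
\[
 H_r\psi_r=\psi_rA_r,\qquad\psi_r^*V\psi_r=B+C,\qquad r\in[0,1].
\]
\end{prop}
\begin{proof}
{\em Step 1: $C$ is a sum of commutators.}
For $y>0$ put
\[
 Z_y(r)=\int_0^\infty e^{-yt}e^{itA_r}Ce^{-itA_r}\,dt.
\]
This is a self-adjoint Lipschitz function of $r,$ and $i[A_r,Z_y(r)]=yZ_y(r)-C.$
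If $\nu_r$ is the spectral measure of $A_r$ at the vector $e,$ then
\[
 \|yZ_y(r)\|_2^2=\kappa^2\iint\frac{y^2}{y^2+(\lambda-\lambda')^2}\,d\nu_r\,d\nu_r.
\]
This is continuous in $r,$ and it decreases to zero as $y\to0^+$ because $\nu_r$ has no atoms.
By Dini's theorem we can choose $y_k,$ $k\geq1,$ so that $\|y_kZ_{y_k}(r)\|\leq2^{-k}$ on $[0,1].$
Put $Y_1=-Z_{y_1},$ $Y_k=Z_{y_{k-1}}-Z_{y_k}$ for $k\geq2,$ and $C_k(r)=i[A_r,Y_k(r)].$
The functions $Y_k$ and $C_k$ are self-adjoint and Lipschitz, and
\begin{equation}\label{F: commutators}
 \sum_kC_k(r)=C,\qquad\sup_r\|C_k(r)\|=O(2^{-k}).
\end{equation}

{\em Step 2: two kernels.}
Let $\clD$ be the space of finitely supported functions $x\colon[0,1]\to\frh,$ and put $\hat x(\tau)=\sum_re^{-i\tau r}x_r.$
For $L\geq1$ and $\rho_L(\tau)=L/\pi(L^2+\tau^2),$ define
\[
 \|x\|_L^2=\sum_{r,s}e^{-L|r-s|}\scal{x_r,x_s}=\int_\mbR\|\hat x(\tau)\|^2\rho_L(\tau)\,d\tau.
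\]
For $x,x'\in\clD$ and a Lipschitz operator function $Y$ on $[0,1],$ acting by multiplication, we have
\begin{gather}
 \Big|\sum_{r,s}(r-s)e^{-L|r-s|}\scal{x_r,x'_s}\Big|\leq L^{-1}\|x\|_L\|x'\|_L,\label{F: kernel a}\\
 \|Yx\|_L\leq\big(\sup\|Y\|+L^{-1}\Lip Y\big)\|x\|_L.\label{F: kernel b}
\end{gather}
The first inequality follows from $|\rho_L'|\leq\rho_L/L.$
For the second, note that $e^{-L|r-s|}$ is the reproducing kernel of the Sobolev space of $\frh$-valued functions on $\mbR$ with squared norm $(2L)^{-1}\int(\|g'\|^2+L^2\|g\|^2).$
So $\|x\|_L$ is the norm of the functional $g\mapsto\sum_r\scal{x_r,g(r)}$ on this space.
Multiplication by $Y^*,$ extended to $\mbR$ by constants, has norm at most $\sup\|Y\|+L^{-1}\Lip Y$ there.

Choose $L_k\geq1$ so large that
\[
 L_k^{-1}\big(\sup\|Y_k\|+\Lip Y_k+\Lip C_k\big)\leq2^{-k-1},
\]
and define the Hermitian kernels
\begin{align*}
 W(r,s)&=\sum_ke^{-L_k|r-s|}\Big(2^{-k}+\tfrac i2(r-s)\big(Y_k(r)+Y_k(s)\big)\Big),\\
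 U(r,s)&=\sum_ke^{-L_k|r-s|}\Big(2^{-k}B+\tfrac12\big(C_k(r)+C_k(s)\big)\\
 &\hspace{11em}+\tfrac i2(r-s)\big(Y_k(r)B+BY_k(s)\big)\Big).
\end{align*}
Both series converge in norm.
Using $A_r-A_s=(r-s)B,$ one checks term by term that
\begin{equation}\label{F: kernel identity}
 A_rW(r,s)-W(r,s)A_s=(r-s)U(r,s).
\end{equation}
Also $W(r,r)=1$ and $U(r,r)=B+C.$
Let $\|x\|_*^2=\sum_k2^{-k}\|x\|_{L_k}^2.$
By \eqref{F: commutators}, \eqref{F: kernel a} and \eqref{F: kernel b}, the form $\sum_{r,s}\scal{x_r,W(r,s)x_s}$ lies between $\frac12\|x\|_*^2$ and $\frac32\|x\|_*^2,$ and the form of $U$ is bounded by a multiple of $\|x\|_*^2.$

Let $\clM$ be the completion of $\clD$ with respect to the form of $W.$
For $v\in\frh$ let $\psi_rv$ be the function equal to $v$ at $r$ and to zero elsewhere.
Then $\psi_r^*\psi_s=W(r,s),$ so each $\psi_r$ is an isometry.
The kernel $U$ defines a bounded self-adjoint operator $U$ on $\clM$ with $\psi_r^*U\psi_s=U(r,s).$
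By \eqref{F: kernel b}, multiplication by $r$ and by $A_r$ extend to bounded operators $T$ and $\hat A$ on $\clM.$
The identity \eqref{F: kernel identity} says exactly that $\hat A-UT$ is self-adjoint.

The map $x\mapsto\hat x$ embeds $\clM$ in the $L_2$-space with the positive continuous weight $\sum_k2^{-k}\rho_{L_k}.$
It turns $T$ into $i\,d/d\tau,$ in the sense of distributions.
So $Tx=rx$ forces $\hat x(\tau)=e^{-i\tau r}v$ for some $v\in\frh.$
With $D_r=r-T$ and $S_r=\hat A+UD_r,$ we have shown that
\[
 S_r=S_r^*,\qquad S_r\psi_r=\psi_rA_r,\qquad\ker D_r=\rng\psi_r,\qquad r\in[0,1].
\]

{\em Step 3: removing the remaining singular spectrum.}
Let $\beta$ be the semicircle law on $[-R,R].$
Its Cauchy transform $g(z)=\int(t-z)^{-1}d\beta(t)$ satisfies $|g|\leq2/R.$
Take $R$ so large that $\|S_r\|+2\|D_r\|^2/R\leq R/4$ for $r\in[0,1].$
Let $H_b$ be multiplication by the independent variable on $L_2(\beta;\clM),$ and let $\iota$ embed $\clM$ in this space as the constant functions.
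On $\clH=\clM\oplus L_2(\beta;\clM)$ define
\[
 H_r=\begin{pmatrix}S_r&D_r^*\iota^*\\ \iota D_r&H_b\end{pmatrix},\qquad\text{so that}\qquad V=\begin{pmatrix}U&\iota^*\\ \iota&0\end{pmatrix}.
\]
Regarding $\psi_r$ as a map into the first summand, we have $H_r\psi_r=\psi_rA_r$ and $\psi_r^*V\psi_r=B+C.$
In particular $\rng\psi_r$ reduces $H_r$ and lies in its singular subspace.

The compression of $R_z(H_r)$ to $\clM$ is $G(z)=(S_r-z-g(z)D_r^*D_r)^{-1}.$
Let $v\in\clM,$ $\Im z>0$ and $x=G(z)D_r^*v.$
Taking the inner product of the equation for $x$ with $x,$ and then the imaginary part, we get
\[
 \Im g(z)\,\|D_rx\|^2\leq\|D_rx\|\|v\|.
\]
Hence $|\scal{D_r^*v,G(z)D_r^*v}|\leq\|v\|^2/\Im g(z).$
This is bounded for $|\Re z|\leq R/2$ and $0<\Im z\leq1.$
For $|\Re z|\geq R/2$ we have $\|G(z)\|\leq4/R.$
So the spectral measure of $H_r$ at the vector $(D_r^*v,0)$ has a Cauchy transform which is bounded near the real axis, and it is therefore absolutely continuous.

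It follows that the first component of any vector in the singular subspace of $H_r$ lies in $\ker D_r=\rng\psi_r.$
The orthogonal complement of $\rng\psi_r$ in the singular subspace is thus an invariant subspace of $H_r$ contained in the second summand.
On it $H_r$ coincides with $H_b,$ which is absolutely continuous.
So this complement is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: counterexample}]
We start from a rank one family of a well-known type, cf. \cite{Do65}.
Let $\mu$ be the distribution of $\sum_k\epsilon_k2^{-k},$ where the digits $\epsilon_k\in\{0,1\}$ are independent and equal to $1$ with probability $1/3.$
This measure is singular and has no atoms.
Every dyadic interval of length $2^{-k}$ in $[0,1]$ has mass at least $3^{-k},$ and the rightmost one has mass exactly $3^{-k}.$
Hence
\[
 \int\frac{d\mu(t)}{(t-\lambda)^2}=\infty\quad\text{for all }\lambda\in[0,1],\qquad I:=\int\frac{d\mu(t)}{1-t}<\infty.
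\]
Let $A$ be multiplication by $t$ on $\frh=L_2(\mu),$ let $e=1,$ and let $B=c\scal{e,\cdot\,}e$ with $0<c<1/I.$
By the Kato-Rosenblum theorem, $A_r=A+rB$ has no absolutely continuous spectrum.
An eigenvector of $A_r$ with eigenvalue $\lambda$ would be a multiple of $(t-\lambda)^{-1}.$
This requires $\lambda\notin[0,1]$ and $rc\int(\lambda-t)^{-1}d\mu=1,$ which is impossible for $r\in[0,1].$
So Proposition \ref{P: dilation} applies, and we take $C=(\theta-1)B.$

For the resulting pair, \eqref{F: xis} equals $\theta\int_0^1\Tr(BE_{A_r}(X))\,dr,$ where $E_{A_r}$ is the spectral measure of $A_r.$
The integral defines a non-negative measure of total mass $c,$ whose density is integer-valued by Theorem \ref{T: main}.
This density is also the SSF of the pair $A,$ $A+B,$ which is at most $1$ since $B$ has rank one (\cite{Kr53}, \cite[Chapter 8]{Ya}).
So \eqref{F: xis} has density $\theta$ on a set of measure $c.$

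For the second assertion, apply Proposition \ref{P: dilation} to the same $A$ with $B=0$ and $C=\scal{e,\cdot\,}e.$
Then \eqref{F: xis} is the measure $\mu.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az11} N.\,A.\,Azamov, {\it Absolutely continuous and singular spectral shift functions,} Dissertationes Math. {\bf 480} (2011), 1--102.

\bibitem{Az16} N.\,A.\,Azamov, {\it Spectral flow inside essential spectrum,} Dissertationes Math. {\bf 518} (2016), 1--156.

\bibitem{Az21} N.\,A.\,Azamov, {\it Relative stability of singular spectrum,} arXiv:2110.13360.

\bibitem{AD16} N.\,Azamov, T.\,Daniels, {\it Singular spectral shift function for Schr\"odinger operators,} arXiv:1608.04184.

\bibitem{AD19} N.\,Azamov, T.\,Daniels, {\it Singular spectral shift function for resolvent comparable operators,} Math. Nachr. {\bf 292} (2019), 1911--1930.

\bibitem{AD20} N.\,Azamov, T.\,Daniels, {\it Resonance index and singular $\mu$-invariant,} Analysis {\bf 40} (2020), 151--161; arXiv:1501.07673.

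\bibitem{BE} M.\,Sh.\,Birman, S.\,B.\,Entina, {\it The stationary approach in abstract scattering theory,} Izv. Akad. Nauk SSSR Ser. Mat. {\bf 31} (1967), 401--430.

\bibitem{BS75} M.\,Sh.\,Birman, M.\,Z.\,Solomyak, {\it Remarks on the spectral shift function,} J. Soviet Math. {\bf 3} (1975), 408--419.

\bibitem{CP76} R.\,W.\,Carey, J.\,D.\,Pincus, {\it Unitary equivalence modulo the trace class for self-adjoint operators,} Amer. J. Math. {\bf 98} (1976), 481--514.

\bibitem{Da18} T.\,Daniels, {\it The singular spectral shift function for relatively trace class perturbations,} PhD thesis, Flinders University, 2018.

\bibitem{Do65} W.\,F.\,Donoghue, {\it On the perturbation of spectra,} Comm. Pure Appl. Math. {\bf 18} (1965), 559--579.

\bibitem{Ho87} J.\,S.\,Howland, {\it Perturbation theory of dense point spectra,} J. Funct. Anal. {\bf 74} (1987), 52--80.

\bibitem{Kr53} M.\,G.\,Krein, {\it On the trace formula in perturbation theory,} Mat. Sb. {\bf 33} (1953), 597--626.

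\bibitem{KS} M.\,Krishna, P.\,Stollmann, {\it Direct integrals and spectral averaging,} arXiv:1011.1920.

\bibitem{LST} C.\,Liaw, E.\,Saksman, S.\,Treil, {\it Analysis of the singular spectrum for general perturbations,} arXiv:2608.22563.

\bibitem{LT09} C.\,Liaw, S.\,Treil, {\it Rank one perturbations and singular integral operators,} J. Funct. Anal. {\bf 257} (2009), 1947--1975.

\bibitem{Vo79} D.\,Voiculescu, {\it Some results on norm-ideal perturbations of Hilbert space operators,} J. Operator Theory {\bf 2} (1979), 3--37.

\bibitem{Ya} D.\,R.\,Yafaev, {\it Mathematical scattering theory: general theory,} Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}
\end{document}
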